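\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\lca}{\mathrm{lca}}
\newcommand{\Y}{\mathcal{Y}}

\begin{document}

\title{Faster Fixed-Parameter Algorithms for Maximum Agreement Forests of
Multifurcating and Binary Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show how to decide in $O(1.768^k+n^{O(1)})$ time whether two rooted trees
with $n$ leaves and arbitrary soft multifurcations have subtree
prune-and-regraft distance at most $k$, and how to find a maximum agreement
forest if they do. The best previous bound was $O(2.42^kn)$. The base drops to
$1.415$ if one tree is binary and to $1.273$ if both are. For two binary trees,
the best previous base was $\varphi+\varepsilon$, where $\varphi\approx1.618$ is
the golden ratio; we obtain its square root. The algorithms are deterministic
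and use exponential space.
\end{abstract}

\section{Introduction}

Lateral gene transfer, recombination and hybridization cause different genes of
the same species to support different evolutionary trees. The subtree
prune-and-regraft (SPR) distance measures this disagreement by the number of
subtrees that have to be moved to turn one tree into the other. It is NP-hard to
compute, and it is one less than the number of components of a maximum agreement
forest (MAF) of the trees~\cite{BS}.

Exact algorithms for this problem are parameterized by the distance $k$. For
binary rooted trees, the base of the exponential running time was lowered to
$2.42$ by Whidden, Beiko and Zeh~\cite{WBZbin}, to $2.344$ by Chen, Fan and
Wang~\cite{CFW}, and to $2.3391$ by Mestel et al.~\cite{MCKM}. Whidden's
thesis~\cite{W} states a base of $2$. Very recently, Shi et al.~\cite{Shi}
obtained $\varphi+\varepsilon$, where $\varphi=(1+\sqrt5)/2$, with a polynomial
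factor whose degree may depend on $\varepsilon$.

Trees inferred from data often have nodes with more than two children. Such a
multifurcation is \emph{soft} if it only records uncertainty about the branching
order, so that it may be resolved in any way at no cost. For trees with soft
multifurcations, van Iersel et al.~\cite{IKLS} gave an algorithm with base $4$,
and Whidden, Beiko and Zeh~\cite{WBZ} gave one with running time $O(2.42^kn)$. To
our knowledge, the latter bound has not been improved.

In this paper, we improve both lines of work. We obtain the base
$2^{23/28}<1.768$ for arbitrary trees, $\sqrt2<1.415$ if one tree is binary, and
$\sqrt\varphi<1.273$ if both are, up to subexponential factors
(Theorems~\ref{thm:main} and~\ref{thm:binary}).

We replace the search tree by a dynamic program. It splits the first tree into
small pieces, processes them in turn, and remembers which edges of the second
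tree have been given to the pieces processed so far. If the order is random, only
about half of the $k$ cuts of an optimal solution separate a processed piece from
an unprocessed one at any moment, and each such cut can be described by one bit.
Nodes of very high degree are the main obstacle, because many components can pass
through one of them and tie its subtrees together. We control these ties using a
dominating set in the intersection graph of the pieces of the two trees.

Several ingredients have precedents. Separating two colours of leaves with
branching factor $2$ is due to Mestel et al.~\cite{MCKM}. Shi et al.~\cite{Shi}
use balanced separators, reconnect the components that cross them, and obtain
$\varphi$ from a two-colour branching procedure. Lemma~\ref{lem:stable} is a
counterpart of that procedure; see also the Fibonacci counts of Kelk and
Stamoulis~\cite{KS}. Our routings are related to the compact linear program of
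Olver et al.~\cite{Olver}, and the outer loop of our algorithm is iterative
compression~\cite{RSV}.

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:structure} develops the
structural results, and Section~\ref{sec:alg} uses them to obtain the algorithms.
Section~\ref{sec:concl} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

An \emph{$X$-tree} is a rooted tree with leaf set $X$ in which every internal
node has at least two children. We write $n=|X|$. For $A\subseteq X$, the
subtree spanned by $A$ is $T(A)$, and suppressing its nodes with one child gives
$T|A$. A tree \emph{resolves} $T$ if $T$ arises from it by contracting internal
edges. The \emph{soft SPR distance} of $T_1$ and $T_2$ is the least SPR distance
between binary resolutions of them~\cite{WBZ}. We write $\lca_i$ for lowest
common ancestors in $T_i$. The tree $T_i$ has the \emph{triple} $xy|z$ if
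$\lca_i(x,y)$ is a proper descendant of $\lca_i(x,y,z)$.

A set $A\subseteq X$ is \emph{compatible} if there are no $x,y,z\in A$ with
$xy|z$ in $T_1$ and $xz|y$ in $T_2$. A \emph{clade} of $A$ is a nonempty set
consisting of all leaves of $A$ that descend from some node of $T_1$ or $T_2$.
Any two clades of a compatible set are nested or disjoint. Following~\cite{IKLS},
an \emph{agreement forest} (AF) is a partition of $X$ into compatible
\emph{blocks} $A$ such that, for $i=1,2$, the subtrees $T_i(A)$ are edge-disjoint.
An MAF is an AF with the fewest blocks, and $m(T_1,T_2)$ is this number of blocks.

An AF remains an AF if we contract edges of the trees or delete leaves.
Conversely, every AF is an AF of some binary resolutions of $T_1$ and $T_2$. To
construct them, choose for each block a binary tree that has all its clades, and
at each node of $T_i$ group the child edges used by the block as this tree
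prescribes. By~\cite{BS}, the soft SPR distance is therefore $m(T_1,T_2)-1$,
provided each tree is first given a new root whose children are the old root and
a new leaf $\rho$. We treat $\rho$ like any other leaf.

A linear kernel for multifurcating trees is due to Collins~\cite{Collins}
(see~\cite{IKLS}). We need a version that only deletes leaves, so that degrees do
not increase. We prove it in Section~\ref{sec:kernel}.

\begin{lemma}\label{lem:kernel}
Given $T_1$, $T_2$ and $k\ge1$, one can in polynomial time either conclude that
$m(T_1,T_2)>k+1$ or find a set $Y$ of $O(k)$ leaves with
$m(T_1|Y,T_2|Y)=m(T_1,T_2)$. An MAF of the restricted trees can be turned into
one of $T_1$ and $T_2$ in polynomial time.
\end{lemma}

We also use McDiarmid's inequality~\cite{McD}. If $f$ is a function of
independent random variables, and changing the $j$th variable changes $f$ by at
most $c_j$, then
\begin{equation}\label{eq:mcd}
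\Pr[f\ge \mathrm{E}f+\lambda]\le\exp\Bigl(-2\lambda^2\Big/\sum\nolimits_jc_j^2\Bigr)
\qquad(\lambda>0).
\end{equation}

\section{The Structure of Agreement Forests}\label{sec:structure}

We first describe agreement forests in a form whose cost is a sum of local
terms. We then divide the trees into pieces and group the pieces into the classes
that the algorithm processes in turn.

A \emph{position} is a pair $p=(p_1,p_2)$, where $p_i$ is a node of $T_i$. The
pairs $(x,x)$ with $x\in X$ are the \emph{leaf positions}. A \emph{jump} leads
from a position $p$, its \emph{tail}, to a different position $q$, its
\emph{head}, where each $q_i$ is $p_i$ or an ancestor of $p_i$. It \emph{uses}
the edges on the paths from $p_1$ to $q_1$ and from $p_2$ to $q_2$. A
\emph{routing} is a set of jumps no two of which use the same edge. A \emph{dead
end} is a leaf position or head that is not a tail. The \emph{cost} of a routing
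is its number of dead ends.

Given an AF, assign the position $(\lca_1Y,\lca_2Y)$ to every clade $Y$ of every
block. Unless $Y$ is the whole block, add a jump from the position of $Y$ to that
of the smallest clade $Y'$ that properly contains $Y$. We call these jumps the
\emph{routing of the AF}. The \emph{weight} $w(a)$ of a node $a$ is one more than
its number of children, and weights of sets are sums.

\begin{lemma}[Routings]\label{lem:routing}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item A routing of cost $m$ yields, in polynomial time, an AF with at most $m$
blocks.
\item The routing of an AF with $m$ blocks is a routing of cost at most $m$. For
every node $a$ of $T_i$, at most $w(a)$ clades have $i$th coordinate $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose one outgoing jump at each tail. Starting at its leaf position, every
leaf follows the chosen jumps to a dead end. Leaves with the same dead end form a
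block. Different blocks follow different jumps, so their subtrees are
edge-disjoint. If the routes of $x$ and $y$ first meet at $p$, they reach $p_i$
along edge-disjoint paths, so $p_i=\lca_i(x,y)$. Any three leaves of a block can
be named $x,y,z$ so that $x$ and $y$ meet no later than either meets $z$. Then
$\lca_i(x,z)=\lca_i(y,z)$ in both trees, and $xy|z$ is the only possible triple.
Thus the block is compatible.

(ii) Let $Y$ be a proper clade of a block $A$. For some $i$, it consists of all
leaves of $A$ below $\lca_iY$, so $Y$ and $Y'$ have different positions. The jump
from $Y$ uses only edges of $T_1(A)$ and $T_2(A)$. Suppose it uses the parent edge
of a node $a$. The clade of $A$ defined by $a$ contains $Y$ but not $Y'$, so it is
a proper subset of $Y'$ and therefore equals $Y$. Thus no edge is used twice. Only
the positions of whole blocks can be dead ends.

A leaf is the coordinate of one clade. If $a$ is internal, a clade of $A$ with
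coordinate $a$ consists of all leaves of $A$ below some set of at least two
children of $a$. Each child edge of $a$ is used by at most one block, so these
sets of children are distinct and pairwise nested or disjoint. There are fewer
than $w(a)$ of them.
\end{proof}

From now on, assume that $n=O(k)$, that $k$ exceeds a suitable constant, and that
we know an AF with at most $k+2$ blocks. Put $s=\lceil k^{1/20}\rceil$.

We divide each tree as follows. A \emph{hub} is a node with more than $k^{3/5}$
children. If a child of a hub has at most $s$ leaves below it, its subtree is a
\emph{fringe piece}, and the edge joining it to the hub is its \emph{port}. All
other edges incident to hubs are \emph{cut}. In particular, the parent edge of a
hub is cut. We visit the nodes outside hubs and fringe pieces bottom-up, and cut
the parent edge of a node whenever the part of its subtree still attached to it
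has weight at least $s$. The resulting components are the \emph{inner pieces}.
Let $C$ be the set of cut edges of both trees.

\begin{lemma}[Pieces]\label{lem:pieces}
There are $O(k^{2/5})$ hubs, and $|C|=O(k^{19/20})$. Every piece has weight
$O(k^{13/20})$. Fringe pieces, and all pieces of a binary tree, have weight
$O(s)$. An upward path without cut edges has at most $s$ edges.
\end{lemma}

\begin{proof}
The total weight is $O(k)$, which bounds the number of hubs. Consider the cut
edges that join a hub to a child. Those whose subtree contains a hub are at most
as numerous as the hubs. The others lead to disjoint subtrees with more than $s$
leaves each. The bottom-up pass detaches disjoint sets of weight at least $s$.
Hence $|C|=O(k^{2/5}+k/s)$. An inner piece consists of a root and at most
$k^{3/5}$ subtrees of weight less than $s$, or at most two in a binary tree. A
fringe piece has at most $s$ leaves. So every piece has height less than $s$, and
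the remaining claims follow.
\end{proof}

Let $H=(V,E)$ be the bipartite graph whose vertices are the pieces of both trees,
two pieces being adjacent if they share a leaf. The degree of a piece is at most
its weight. The next lemma shows that $H$ cannot have both many edges and a large
domination number.

\begin{lemma}[Domination]\label{lem:dom}
One can find in polynomial time a dominating set $D$ of $H$ with
$|E|-|V|+|D|\le k+2+|C|$.
\end{lemma}

\begin{proof}
Take the routing of the known AF. Divide the positions into \emph{regions}
according to the piece or hub that contains each coordinate. A region is
\emph{closed} if it contains a dead end or the tail of a jump that uses a cut
edge. At most $k+2+|C|$ regions are closed. If a region contains a leaf position
or a head and is not closed, then following jumps from there shows that some jump
leaves the region, using a port but no cut edge.

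For each edge $PQ$ of $H$ whose region $(P,Q)$ is not closed, fix such a jump.
\emph{Select} $P$ if the jump uses $P$'s port, and select $Q$ otherwise. Call the
other piece the \emph{partner}. A port is used at most once, so no piece is
selected twice. If $A$ is the set of selected pieces and $z_1$ regions formed by
two pieces are closed, then $|E|\le|A|+z_1$.

Let $D$ consist of the partners and all unselected pieces. This set dominates $H$.
Suppose that $Q$ is the partner of $P$ and is also selected, necessarily for
another edge. Then $Q$'s port is used by a jump from another region formed by two
pieces. The jump from $(P,Q)$ therefore ends in the region formed by $Q$ and the
hub above $P$. No jump from that region can use a port, so the region is closed.
This applies to partners in either tree. Thus $|D|\le|V|-|A|+z_2$, where $z_2$
counts the closed regions formed by a piece and a hub. Adding the two inequalities
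proves the lemma.
\end{proof}

Let $g(d)=1-2^{-d}$. Given a partition of the pieces into classes, let $d_P$ be
the number of neighbours of $P$ in $H$ that lie outside the class of $P$.

\begin{lemma}[Classes]\label{lem:classes}
One can partition the pieces in polynomial time into $O(k^{19/20})$ classes, each
of weight $O(k^{7/10})$, so that
$\sum_{P\in V}g(d_P)\le \frac9{14}k+O(k^{19/20})$.
\end{lemma}

\begin{proof}
Let $D$ be the set from Lemma~\ref{lem:dom}. Consider a component of $H$ with $e$
vertices in $D$, and let $\mu$ be the number of its edges outside a spanning
tree. The component contributes $\mu+e-1\ge0$ to $|E|-|V|+|D|$.

We choose the spanning tree as follows. In each component $K$ that remains after
deleting $D$, pick a root and a spanning tree of $K$ that contains all edges of
$K$ at the root. Join the root to one neighbour in $D$. This gives a forest of
$e$ trees, which we complete to a spanning tree with $e-1$ \emph{extra} edges.
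Each extra edge has an endpoint in $D$.

Let $r_v$ be the number of non-tree edges at $v$. For $v\in D$, we use
$g(r_v)\le\frac{13}{28}+\frac17r_v$, which is checked directly for $r_v\le3$ and
is trivial otherwise. For $v\notin D$, write $r_v=h+i$, where $h$ counts the edges
that lead to $D$. Since $g(r)\le(r+1)/4$, we have
\[
g(r_v)\le\tfrac12h+\tfrac9{28}i
\]
unless $h=0$ and $i\ge1$. In that exceptional case, the inequality holds after
adding $\frac5{28}$ to its right side. An exceptional vertex is not a root, and
its edges to $D$ are tree edges, so it is incident to an extra edge. Hence there
are at most $e-1$ exceptional vertices. A non-tree edge is charged
$\frac12+\frac17$, $2\cdot\frac9{28}$ or $2\cdot\frac17$ in these inequalities.
Therefore
\[
\sum_vg(r_v)\le\tfrac9{14}\mu+\tfrac{13}{28}e+\tfrac5{28}(e-1)\le\tfrac9{14}(\mu+e).
\]

Keep each component of weight less than $s$ as one part, so that it contributes
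nothing to $\sum g(d_P)$. There are $O(k/s)$ other components, and their bounds sum
to at most $\frac9{14}k+O(k^{19/20})$. Split their spanning trees bottom-up,
detaching a subtree whenever its weight reaches $s$. This removes $O(k/s)$ edges,
each of which increases the sum by at most $1$. A part with top vertex $P$ has
weight at most $w(P)+s\,w(P)=O(k^{7/10})$. Finally, merge the parts lighter than
$s$ into classes of weight between $s$ and $2s$, with at most one lighter class
left over. Merging increases no $d_P$.
\end{proof}

Our last structural result is needed only for two binary trees. Let $G$ be a
rooted forest in which each node has at most two children, and call a node with
two children \emph{ordinary}. A red-blue colouring of the nodes is \emph{stable}
if every ordinary node has the same colour as at least two of its three
neighbours, where a missing parent counts as blue.

\begin{lemma}[Stable Colourings]\label{lem:stable}
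Given the colours of the nodes that are not ordinary, there are $O(\varphi^b)$
stable colourings with at most $b$ bichromatic edges. They can be listed in
$\varphi^b|G|^{O(1)}$ time.
\end{lemma}

\begin{proof}
Working bottom-up, call an ordinary node \emph{open} if neither child is open and
the children have different colours. An open node has the colour of its parent,
which is not open, or is blue if it has no parent. An ordinary node with two
non-open children of the same colour has that colour. It remains to specify the
colours of the ordinary nodes with an open child. For each of them we record one
bit, in a fixed bottom-up order. If the node has one open child, the bit is $0$
exactly when it has the colour of its other child. If it has two, the bit is its
colour. The colouring can be recovered from these bits.

Every open node has a bichromatic child edge. Charge each bit to these edges of
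the open children of its node. If there is only one open child and the bit is
$1$, also charge the edge to the other child, which is bichromatic. No edge is
charged twice, a $0$ is charged to at least one edge, and a $1$ to two. The number
$N(b)$ of bit strings of weight at most $b$, with weights $1$ and $2$ for the two
bits, satisfies $N(b)=1+N(b-1)+N(b-2)$, so $N(b)=O(\varphi^b)$. To list the
colourings, decode all these strings.
\end{proof}

\section{MAF Algorithms}\label{sec:alg}

We describe a procedure \textsc{Compress} that finds an MAF under the assumptions
of Section~\ref{sec:structure}: the trees have $O(k)$ leaves, and an AF with at
most $k+2$ blocks is given.

A position $(a,b)$ is \emph{owned} by the piece containing $a$ if $a$ is not a
hub, and by the piece containing $b$ if $a$ is a hub and $b$ is not. The remaining
positions are \emph{hub pairs} and have no owner. A \emph{state} is a pair
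$(\Y,Z)$, where $\Y$ is a set of pieces and $Z$ is a set of edges of $T_2$. It
records that the pieces in $\Y$ have been processed using only the edges of $T_2$
in $Z$. The procedure has five steps.

\begin{enumerate}[leftmargin=*]
\item (Form classes) Compute the pieces and the classes of
Lemma~\ref{lem:classes}. For each tree, sum $g(d_P)$ over its fringe pieces. Name
the trees so that $T_1$ has the smaller sum, and call this sum $\sigma$. Put
\[
b_1=\sigma+k^{19/20},\qquad b_2=k/2+|C|+1+k^{19/20},\qquad L=\lceil k^{9/10}\rceil.
\]

\item (Guess) Execute Steps 3 and 4 for every routing $J$ with at most $2|C|$
jumps and every set $\Gamma$ of hub pairs that includes all hub pairs that are
heads in $J$. The \emph{sources} are the leaf positions and the heads in $J$. An
edge is \emph{free} if it is neither cut nor used by $J$.

\item (List states) Try every red-blue colouring of the classes. A fringe piece
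of $T_1$ is \emph{ambiguous} if its class and the class of one of its neighbours
in $H$ have different colours. Discard the colouring if more than $b_1$ pieces are
ambiguous. Otherwise try both colours for each ambiguous piece, give every other
piece the colour of its class, and give every owned source the colour of its
owner.

Now visit, bottom-up, the nodes $b$ of $T_2$ whose parent edge is free. Consider
the colours of the child edges of $b$ and of the sources with second coordinate
$b$. If no colour occurs, leave the parent edge uncoloured. If one occurs, give it
to the parent edge. If both occur, \emph{branch} on the colour of the parent edge.
For every outcome reached by branching at most $b_2$ times, list the state
consisting of the red pieces and the red edges.

\item (Connect states) A \emph{transition} leads from a listed state $(\Y,Z)$ to
a listed state $(\Y',Z')$, where $\Y\subsetneq\Y'$, $Z\subseteq Z'$, and at most
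$L$ pieces and $L$ edges are new. It carries a routing $R'$ of at most $L$ jumps
such that
\begin{enumerate}[label=(\alph*)]
\item $R'$ uses only free edges, and in $T_2$ only edges of $Z'\setminus Z$;
\item every tail in $R'$ is owned by a new piece, and every head is owned by a new
piece or lies in $\Gamma$.
\end{enumerate}
Its \emph{length} is the number of positions owned by new pieces that are sources
or heads in $R'$ but are not tails in $J\cup R'$. A \emph{complete path} is a
sequence of transitions from $(\emptyset,\emptyset)$ to a state containing all
pieces. Its \emph{value} is its length plus the number of members of $\Gamma$ that
are not tails in $J$. The transitions form an acyclic graph. Find a complete path
of least value, if there is one.

\item (Output) Take a complete path of least value over all guesses. Apply
Lemma~\ref{lem:routing}(i) to the union of $J$ and the routings on this path, and
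return the resulting AF.
\end{enumerate}

\begin{theorem}\label{thm:main}
Given two $X$-trees $T_1$ and $T_2$ and a parameter $k$, one can decide whether
$m(T_1,T_2)\le k+1$, and find an MAF if so, in time
\[
2^{23k/28+o(k)}+n^{O(1)}=O(1.768^k+n^{O(1)}).
\]
If one of the trees is binary, or more generally has no node with more than
$k^{3/5}$ children, the time is $2^{k/2+o(k)}+n^{O(1)}=O(1.415^k+n^{O(1)})$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:kernel}. If $k$ is bounded by a constant, solve the remaining
instance by exhaustive search. Otherwise add its $O(k)$ leaves one at a time,
maintaining an MAF of the trees restricted to the leaves added so far. Answer
``no'' as soon as this MAF has more than $k+1$ blocks. Adding the next leaf as a
singleton block gives an AF with at most $k+2$ blocks, to which we apply
\textsc{Compress}. Lemmas~\ref{lem:sound} and~\ref{lem:complete} below show that
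\textsc{Compress} returns an MAF. Here we bound its running time.

There are $O(k^2)$ positions and $O(k^{4/5})$ hub pairs, so Step 2 makes
$2^{O(k^{19/20}\log k)}$ guesses. For each guess, Step 3 tries $2^{O(k^{19/20})}$
colourings of the classes and lists at most $2^{b_1+b_2}$ states for each. The
transitions leaving a state are found by trying all $k^{O(L)}$ choices of new
pieces, new edges and jumps, and looking up the resulting states in a sorted
table. The total time is
\[
2^{\sigma+k/2+O(k^{19/20}\log k)}.
\]
By Lemma~\ref{lem:classes} and the choice of $T_1$, we have
$\sigma\le\frac9{28}k+O(k^{19/20})$, which gives the first bound. Deleting leaves
does not increase degrees. Under the second hypothesis, one tree therefore has no
hubs and no fringe pieces, so $\sigma=0$.
\end{proof}

\begin{lemma}\label{lem:sound}
For every complete path, the union of $J$ and the routings on the path is a
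routing whose cost is at most the value of the path.
\end{lemma}

\begin{proof}
By (a), the transitions use no edge that $J$ uses, and different transitions use
different edges of $T_2$. Consider a jump that uses only free edges. If its tail
is owned by a piece $P$ of $T_1$, it can use only the edges and the port of $P$ in
$T_1$. If its tail is owned by a piece of $T_2$, it uses no edge of $T_1$, because
the parent edges of hubs are cut. Each piece is new in exactly one transition, so
the union is a routing. By (b), an owned dead end is counted by the transition in
which its owner is new. Any other dead end belongs to $\Gamma$ and is not a tail
in $J$.
\end{proof}

\begin{lemma}\label{lem:complete}
For some guess, there is a complete path of value $m=m(T_1,T_2)$.
\end{lemma}

\begin{proof}
Let $R$ be the routing of an MAF. By Lemma~\ref{lem:routing}, its cost is
$m\le k+2$.

\emph{The guess.} Let $J_0$ consist of the jumps of $R$ that use a cut edge. For
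each fringe piece of $T_1$ that owns the tail of a jump in $J_0$, add the jump of
$R$ that uses its port, if there is one. This gives $J$, with $|J|\le2|C|$. Let
$\Gamma$ be the set of hub pairs that are heads in $R$. The jumps of
$R^*=R\setminus J$ use only free edges, so none of their tails is a hub pair. The
head of such a jump has the same owner as its tail, unless the head is a hub pair
or the jump uses a port of $T_1$.

\emph{Reassigning fringe pieces.} Suppose that a jump of $R^*$ uses the port of a
piece $P$ of $T_1$ and that its head $(u,b)$ is owned by a piece $Q$ of $T_2$. Then
$P$ and $Q$ are adjacent in $H$. Indeed, take a leaf $x$ of the clade at the tail
of this jump. All jumps on the way from $\{x\}$ to $(u,b)$ have tails owned by $P$.
None is in $J_0$, since the jump through the port is not in $J$. So the path from
$x$ to $b$ in $T_2$ has no cut edge, and $x$ lies in both $P$ and $Q$.

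In this situation, let $\gamma(P)$ be the class of $Q$. For every other piece $P$,
let $\gamma(P)$ be its own class. The \emph{type} of an owned position is $\gamma$
of its owner, and the type of a jump in $R^*$ is the type of its tail. By
construction, \emph{the head of a jump in $R^*$ has the type of the jump or lies
in $\Gamma$}.

Let $W_j$ be the total weight of the pieces $P$ that belong to class $j$ or have
$\gamma(P)=j$. A reassigned piece has weight $O(s)$ and is adjacent to its new
class. Hence $W_j=O(k^{7/10}s)=O(k^{3/4})$, and $\sum_jW_j=O(k)$. By
Lemma~\ref{lem:routing}(ii), there are at most $W_j$ sources and at most $W_j$
jumps of type $j$.

\emph{Labelling $T_2$.} We label free edges of $T_2$ with classes, bottom-up. For
a node $b$ with a free parent edge, let $I(b)$ consist of the labels of the child
edges of $b$ and the types of the sources with second coordinate $b$. If a jump of
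$R^*$ uses the parent edge, label the edge with the type of this jump. Otherwise
label it with any member of $I(b)$, or leave it unlabelled if $I(b)$ is empty.

The label belongs to $I(b)$ in the first case too. To see this, trace the jump
backwards through $R^*$. Every tail is a source or a head in $R^*$, and $b$ is not
a hub. So the type stays the same until we reach a child edge of $b$ or a source
with second coordinate $b$. It follows that every node $b$ with $j\in I(b)$ lies
on an upward path of free edges from a source of type $j$. By
Lemma~\ref{lem:pieces}, there are $O(sW_j)$ such nodes, and $O(sW_j)$ edges
labelled $j$.

\emph{Counting conflicts.} A \emph{conflict} is a pair $(b,j)$ such that
$j\in I(b)$ and the parent edge of $b$ has a label other than $j$. We claim that
there are at most $m+|J|$ conflicts. Given $(b,j)$, descend from $b$ for as long as
possible along edges that are labelled $j$ and not used by $R$. At the node $b'$
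where we stop, $j$ belongs to $I(b')$ because of a source or a used child edge.
No jump of type $j$ uses the parent edge of $b'$. Hence some source or head of type
$j$ has second coordinate $b'$. Following jumps of $R^*$ from there changes neither
the type nor the second coordinate, and ends at a dead end of $R$ or a tail in $J$.
This final position determines $j$ and $b'$. It also determines $b$, which is the
first node on the upward path from $b'$ whose parent edge is not labelled $j$. The
claim follows.

\emph{Ordering the classes.} Give each class an independent uniform time in
$\{1,\dots,k^2\}$. There are $O(k^{19/20})$ classes, so the times are distinct with
probability $1-o(1)$. For $0\le t\le k^2$, colour a class red if its time is at
most $t$, and blue otherwise. Let $\Y_t$ be the set of pieces $P$ for which
$\gamma(P)$ is red, and let $Z_t$ be the set of edges with a red label.

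If $P$ is not ambiguous, then $\gamma(P)$ has the colour of the class of $P$. Thus
Step 3 lists $(\Y_t,Z_t)$ provided that at most $b_1$ pieces are ambiguous and that
$I(b)$ contains both colours for at most $b_2$ nodes $b$.

Fix $t$ and put $p=t/k^2$. A fringe piece $P$ of $T_1$ is ambiguous with
probability at most $1-p^{d_P+1}-(1-p)^{d_P+1}\le g(d_P)$. So the first count has
expectation at most $\sigma$. If $I(b)$ contains both colours, there is a conflict
$(b,j)$ in which $j$ and the label of the parent edge of $b$ have different
colours. For a given conflict, this has probability $2p(1-p)\le\frac12$. So the
second count has expectation at most $(m+|J|)/2\le k/2+|C|+1$.

Changing the time of class $j$ changes either count by $c_j=O(sW_j)$, and
\[
\sum_jc_j^2=O(s^2\cdot k^{3/4}\cdot k)=O(k^{37/20}).
\]
By \eqref{eq:mcd} with $\lambda=k^{19/20}$, either count exceeds its bound with
probability $\exp(-\Omega(k^{1/20}))$. A union bound over $t$ shows that there are
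distinct times for which all states $(\Y_t,Z_t)$ are listed.

\emph{The path.} When class $j$ turns red, the new pieces are those with
$\gamma(P)=j$, and the new edges are those labelled $j$. If there are no new
pieces, the state does not change. Otherwise let $R'$ be the set of jumps of type
$j$ in $R^*$. All three sets have size $O(sW_j)=O(k^{4/5})$, which is at most $L$,
and (a) and (b) hold. We obtain a complete path. Its length counts exactly the
owned dead ends of $R$, and the members of $\Gamma$ that are not tails in $J$ are
exactly the other dead ends. Its value is therefore $m$.
\end{proof}

Randomness is used only in this proof; the algorithm itself tries all colourings
of the classes. For two binary trees, Lemma~\ref{lem:stable} gives a shorter list
of states.

\begin{theorem}\label{thm:binary}
Given two binary $X$-trees $T_1$ and $T_2$ and a parameter $k$, one can decide
whether $m(T_1,T_2)\le k+1$, and find an MAF if so, in time
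$\varphi^{k/2+o(k)}+n^{O(1)}=O(1.273^k+n^{O(1)})$.
\end{theorem}

\begin{proof}
There are no hubs or ports, and we change only Step 3. Obtain a forest $G$ from
$T_2$ by deleting the edges that are not free and the interior nodes of the paths
used by jumps of $J$. An internal node of $T_2$ that is in $G$ but is not ordinary
is the upper endpoint of a cut edge or the second coordinate of a head in $J$.
There are at most $3|C|$ such nodes. Try all colourings of these nodes and of the
classes. Give each piece the colour of its class, and each leaf the colour of the
piece of $T_1$ that contains it. For every stable colouring of $G$ that extends
these colours and has at most $b_2$ bichromatic edges, list the state consisting
of the red pieces and the edges of $G$ with two red endpoints.

By Lemma~\ref{lem:stable}, this lists $\varphi^{k/2+o(k)}$ states, and the running
time follows as before. Lemma~\ref{lem:sound} does not depend on which states are
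listed. It remains to adapt the proof of Lemma~\ref{lem:complete}. We keep $R$,
$J$, $R^*$, the types, the weights $W_j$ and the random times, and choose new sets
$Z_t$.

The clades and jumps of $R$ form a binary forest with $m$ components. As $T_2$ is
binary, this forest is embedded in $T_2$ with its components node-disjoint and
with distinct clades at distinct nodes. Deleting $J$ leaves $m+|J|$ components,
whose images are node-disjoint subtrees of $G$. We call them \emph{patches}. All
clades of a patch have the same type, and the patch takes the colour of this type.
Every leaf lies in a patch. An ordinary node in a patch has two neighbours in that
patch: either it is interior to a jump of $R^*$, or it is the image of a clade
whose two incoming jumps use free edges and so belong to $R^*$.

Let $\delta(A)$ be the number of edges of $G$ with exactly one endpoint in $A$.
Among the node sets that contain the patches that are red at time $t$ and avoid the
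other patches, let $A_t$ minimize first $\delta(A_t)$ and then $|A_t|$. For
$t\le t'$, the set $A_t\cap A_{t'}$ is a candidate at time $t$, and
$A_t\cup A_{t'}$ is a candidate at time $t'$. The inequality
\[
\delta(A_t\cap A_{t'})+\delta(A_t\cup A_{t'})\le\delta(A_t)+\delta(A_{t'})
\]
then gives $A_t\subseteq A_{t'}$. The same argument shows that $A_t$ is unique.

Colouring $A_t$ red and the other nodes blue is stable. We checked this above for
nodes in patches. Recolouring any other ordinary node that violates stability
would decrease $\delta(A_t)$, or keep it and decrease $|A_t|$. Let $Z_t$ be the set
of edges of $G$ with both endpoints in $A_t$.

To bound $\delta(A_t)$, extend the patches, independently of the times, to disjoint
connected parts that cover every component of $G$ containing a patch. Fewer than
$m+|J|$ edges join different parts, and each is bichromatic with probability at
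most $\frac12$. The union of the red parts is a candidate for $A_t$, so
$\mathrm{E}\,\delta(A_t)\le(m+|J|)/2$.

The set $A_t$ is determined separately in each component of $G$. Each component
lies in a piece of $T_2$ and has $O(s)$ edges, and at most $W_j$ components contain
a patch of type $j$. Recolouring class $j$ therefore changes both $\delta(A_t)$ and
$Z_t$ by $O(sW_j)$ edges. As before, \eqref{eq:mcd} gives distinct times with
$\delta(A_t)\le b_2$ for all $t$. Finally, if class $j$ has time $t$, the jumps of
type $j$ use only edges of $Z_t\setminus Z_{t-1}$ in $T_2$. So the states
$(\Y_t,Z_t)$ again form a complete path of value $m$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We showed that the soft SPR distance of two arbitrary rooted trees can be computed
with an exponential base below $2$, and that the base $\sqrt\varphi$ suffices for
two binary trees.

We did not obtain the same base in the multifurcating case as in the binary case.
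The gap between $1.415$ and $1.768$ is due entirely to the ambiguous pieces, which
cannot be avoided by exchanging the trees when both have hubs. Our encoding may pay
twice for one cut, once for the colour of such a piece and once for a branch in
$T_2$. Whether the base $\sqrt2$ is attainable for all rooted trees remains open.

Unlike bounded search trees, our algorithms use exponential space. Their
subexponential factors are also large, so they are not practical as described. It
would be useful to know whether a branching algorithm that stores its solved
subproblems and processes subtrees in random order gains part of the same
improvement in practice.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\section{Omitted Proof of Lemma~\ref{lem:kernel}}\label{sec:kernel}

The proof adapts the subtree and chain reductions of~\cite{BS}. Recall that
deleting leaves cannot increase $m(T_1,T_2)$, and that resolving the trees cannot
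decrease it.

If two leaves are siblings in both trees, we delete one of them. It can later be
added to the block of the other, so $m(T_1,T_2)$ does not change.

A sequence of leaves $y_1,\dots,y_r$ is a \emph{ladder} in a tree if there are
nodes $q_0,\dots,q_r$ such that the children of $q_j$ are exactly $y_j$ and
$q_{j-1}$, for $1\le j\le r$. It is a \emph{fan} if the leaves have a common
parent.

\begin{lemma}\label{lem:pump}
Suppose that $y_1,\dots,y_r$, with $r\ge7$, is a ladder in one tree and a ladder
or a fan in the other. Lengthening this sequence by one leaf in both trees does
not change $m(T_1,T_2)$.
\end{lemma}

\begin{proof}
Let $W=\{y_1,\dots,y_r\}$. We first find an MAF in which two consecutive leaves of
$W$ share a block. Start with any MAF.

Suppose that at least three blocks are contained in $W$. Remove the leaves of $W$
from all blocks. In each tree in which $W$ is a ladder, at most one remaining block
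uses edges of the path from $q_1$ to $q_r$. Split this block into its clade below
$q_0$ and the rest. Splitting off a clade preserves edge-disjointness in both
trees. Now add $W$ as a block. We removed at least three blocks and added at most
three, so we have an MAF as required.

Suppose instead that at most two blocks are contained in $W$, and consider a tree
in which $W$ is a ladder. A block that meets both $W$ and $X\setminus W$ uses the
edge $q_0q_1$ or the parent edge of $q_r$. So at most four blocks meet $W$. Hence
there are at least three indices $j$ such that $y_j$ shares its block with a later
leaf of $W$. For each of them, $y_{j+1}$ is either in that block or a singleton
block. There are at most two singletons in $W$, so the first alternative occurs.

Now let $y_j$ and $y_{j+1}$ belong to a block $A$. Up to relabelling, it does not
matter where we lengthen the sequence, so insert a leaf $y'$ between them and add
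it to $A$. The subtrees remain edge-disjoint. Three leaves that include $y'$ but
not $y_j$ have the same shape, in each tree, as with $y_j$ in place of $y'$. The
leaves $y_j,y',z$ can be incompatible only if $z$ is below $q_{j-1}$ in a ladder
while the other tree has $y_jy'|z$. In that case, the two trees have the triples
$y_jz|y_{j+1}$ and $y_jy_{j+1}|z$, which contradicts the compatibility of $A$.
\end{proof}

Assume that no two leaves are siblings in both trees. The polynomial-time
algorithm of~\cite{IKLS} finds an AF with $b\le4(m(T_1,T_2)-1)+1$ blocks. If
$b>4k+1$, we report that $m(T_1,T_2)>k+1$. Otherwise take binary resolutions $T_1'$
and $T_2'$ for this AF, and view the AF as a binary forest $F$ embedded in both.

The forest $F$ has $2n-b$ nodes and $T_i'$ has $2n-1$. So at most $2(b-1)$ edges
of $F$ are mapped to a path with an interior node in one of the trees. Call these
edges \emph{loose}. Every node of $F$ with two leaf children has a loose child
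edge, since these leaves would otherwise be siblings in $T_1$ and $T_2$. Hence
there are $O(k)$ such nodes, and $O(k)$ nodes with two internal children. The nodes
with exactly one leaf child and no loose child edge therefore form $O(k)$ paths and
include all but $O(k)$ internal nodes. If $n$ exceeds a suitable constant times
$k$, one of these paths has $99$ nodes. Their leaf children $z_1,\dots,z_{99}$ form
a ladder in both $T_1'$ and $T_2'$.

In $T_i$, the parents of $z_1,\dots,z_{99}$ lie in this order on a path. The
children of each interior node of the path are a run of consecutive leaves $z_j$
and the preceding node of the path. We distinguish two cases.

If ten consecutive leaves $z_j$ have a common parent in one tree, they have
distinct parents in the other, where the middle eight form a ladder. By
Lemma~\ref{lem:pump}, we may delete one of these eight.

Otherwise every run has at most nine leaves in both trees. Delete
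$z_{11},\dots,z_{89}$, except for $z_{20},z_{30},\dots,z_{80}$. These seven leaves
form a ladder in both restricted trees. By Lemma~\ref{lem:pump}, we can lengthen it
to $79$ leaves without changing the optimum. Labelling them $z_{11},\dots,z_{89}$
gives resolutions of $T_1$ and $T_2$. So the optimum of the restricted trees is at
least, and hence equal to, $m(T_1,T_2)$.

Each reduction deletes a leaf, and we repeat until $O(k)$ leaves remain. All steps
take polynomial time, including the constructions that lift an MAF back to the
original trees. \qed

\end{document}
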